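\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\def\RR{\mathbb R}
\def\HH{\mathbb H}
\DeclareMathOperator{\area}{area}

\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cla}[lem]{Claim}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{remark}[lem]{Remark}

\begin{document}

\title[$\lambda_{2g-2}>\lambda_0(\tilde S)$]
{For every metric in genus $g\geq 2$,
$\lambda_{2g-2}>\lambda_0(\tilde S)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Otal and Rosas according to which
a closed surface of genus $g\geq 2$ has at most $2g-2$ Laplace eigenvalues
not exceeding the bottom of the spectrum of its universal cover. The proof
holds for every smooth metric, and also for hyperbolic surfaces of finite
area. It applies the classical Borsuk--Ulam theorem to a single odd
Lipschitz map, built from convex hulls of limit sets. It uses no regularity
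of nodal sets, no surgery on subsurfaces and no isotopies.

\medskip

\noindent R\'ESUM\'E. Nous donnons une preuve courte du th\'eor\`eme
d'Otal et Rosas sur le nombre de petites valeurs propres d'une surface,
valable pour toute m\'etrique lisse. Elle consiste \`a appliquer le
th\'eor\`eme de Borsuk--Ulam classique \`a une application impaire et
lipschitzienne, construite \`a l'aide d'enveloppes convexes d'ensembles
limites.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is an orientable surface \emph{of type $(g,n)$}, that is, a
closed connected surface of genus $g$ with $n\geq 0$ points removed. We put
$N=2g-2+n$ and assume that $N>0$. A complete Riemannian metric on $S$, with
Laplacian $\Delta$, lifts to the universal cover $\tilde S$. The
\emph{bottom of the spectrum} of $\tilde S$ is
\[
\lambda_0(\tilde S)=\inf\Big\{\int_{\tilde S}\Vert\nabla\phi\Vert^2\ :\
\phi\in C_c^\infty(\tilde S),\ \int_{\tilde S}\phi^2=1\Big\}.
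\]
It equals $\frac14$ for a hyperbolic metric. If $S$ is closed, we write
$0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ for the eigenvalues of
$-\Delta$, repeated according to multiplicity.

\begin{theo}\label{closed}
For every smooth Riemannian metric on a closed orientable surface $S$ of
genus $g\geq2$, one has $\lambda_{2g-2}>\lambda_0(\tilde S)$.
\end{theo}

For analytic metrics of negative curvature, this is the main theorem of
Jean-Pierre Otal and Eulalio Rosas \cite{OR}. In the hyperbolic case, Peter
Buser had proved that $\lambda_{4g-2}>\frac14$, and had shown that
$\lambda_{2g-3}$ can be arbitrarily small, so that the index $2g-2$ cannot
be lowered \cite{Bu}. Paul Schmutz had obtained
$\lambda_{2g-2}\geq\frac14$ for $g=2$ and conjectured it in every genus
\cite{Sc}. The curvature hypothesis of \cite{OR} was later removed by
Henrik Matthiesen, and analyticity by Werner Ballmann, Matthiesen and
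Sugata Mondal; see \cite{BMM1}. Thus Theorem \ref{closed} is known, and the
contribution of this article is its proof.

The same proof gives the second theorem of \cite{OR}, in which cuspidal and
residual eigenvalues are counted together.

\begin{theo}\label{cusped}
A complete hyperbolic surface of finite area and of type $(g,n)$ has at
most $2g-2+n$ eigenvalues in $[0,\frac14]$, counted with multiplicity.
\end{theo}

\noindent\textbf{Method.}
Let $\mathcal E$ be the real vector space spanned by the $L^2$
eigenfunctions with eigenvalue $\leq\lambda_0(\tilde S)$. Both theorems say
that $\dim\mathcal E\leq N$.

The proof in \cite{OR} builds on work of Bruno S\'evennec \cite{Se} and of
Otal \cite{O}. Analyticity is used to show that the zeros of a non-zero
$f\in\mathcal E$ form a graph, apart from isolated points. By adding and
deleting discs and annuli, the sets $\{f>0\}$ and $\{f<0\}$ are turned into
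incompressible subsurfaces. The unit sphere of $\mathcal E$ is partitioned
according to their Euler characteristic, their isotopy classes are shown to
be locally constant on each part, and a cohomological lemma of S\'evennec
bounds the dimension. In \cite{BMM1, BMM2}, analyticity is avoided by
performing these operations on $\{f\geq t\}$ and $\{f\leq-t\}$ for small
regular values $\pm t$; the isotopy classes must then be controlled as $t$
varies too. The survey \cite{BMM4} and the recent extension \cite{BMP}
follow the same scheme.

We replace all of these steps by a statement about continuous functions. A
\emph{nodal domain} of a continuous function $f:S\to\RR$ is a connected
component of $\{f\neq0\}$. We call a connected open set $D\subset S$
\emph{cyclic} if the image of $\pi_1(D)$ in $\pi_1(S)$ is a cyclic group,
possibly trivial.

\begin{prop}\label{top}
Every vector space of real continuous functions on $S$ of dimension greater
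than $N$ contains a non-zero function all of whose nodal domains are
cyclic.
\end{prop}

In Section 2 we attach to every open set $U\subset S$ a \emph{hull} $K(U)$,
using an auxiliary hyperbolic metric. Taking hulls preserves inclusion and
disjointness, and the area of a hull is a multiple of $2\pi$. Consequently,
as $t>0$ varies, the pair formed by the hulls of $\{f>t\}$ and $\{f<-t\}$
passes through at most $N$ non-empty states. In Section 3 we record, with a
sign, the time spent in each state. This gives an odd Lipschitz map to
$\RR^N$, and a zero of this map proves Proposition \ref{top}. In Sections 4
and 5 we check that every non-zero $f\in\mathcal E$ has a non-cyclic nodal
domain, and the theorems follow.

Several ideas are borrowed. The use of an antipodal argument comes from
\cite{Se}. Our count by area is a form of the count by Euler characteristic
of \cite{O, OR}, and the levels $\pm t$ appear in \cite{BMM1}. For compact
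subsurfaces of a closed surface, the hull is essentially the geodesic
representative of the ``normalization'' which Frol Zapolsky \cite{Z}
constructed, by eliminating discs and annuli, in order to study topological
measures. The proof of Claim \ref{lip} is an interleaving argument, as in
the stability of persistence diagrams \cite{CEH}. Section 4 is the Rayleigh
quotient argument of \cite{OR}. It includes the cyclic case of a theorem of
Brooks \cite{Br} (see also the appendix of \cite{BMM3}), which we reprove.
The simplification lies in defining the hull by limit sets, which makes
sense for all open sets, and in the map of Section 3.

\section{The hull of an open set}

Identify $S$, by a diffeomorphism, with a hyperbolic surface $\HH/\Gamma$
of finite area, where $\Gamma\subset\mathrm{PSL}(2,\RR)$ is discrete and
torsion-free. Let $p:\HH\to S$ be the projection. In this section and the
next, geodesics, convexity and area refer to this auxiliary metric. In
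particular $\area(S)=2\pi N$.

We write $\Gamma_C$ for the stabilizer in $\Gamma$ of a set $C\subset\HH$.
If $D\subset S$ is open and connected and $C$ is a component of
$p^{-1}(D)$, then $\Gamma_C$ is, up to conjugacy, the image of $\pi_1(D)$
in $\pi_1(S)=\Gamma$.

A non-cyclic subgroup $G$ of $\Gamma$ is a non-elementary Fuchsian group;
in particular it is not abelian. Let $L(G)\subset\partial\HH$ be its limit
set. A \emph{chord} of $L(G)$ is a geodesic with both endpoints in $L(G)$.
The \emph{Nielsen region} $R(G)\subset\HH$ is the interior of the convex
hull of $L(G)$. We use three textbook facts
\cite[\S\S 5.3, 8.5, 10.1, 10.4]{Be}.
\begin{enumerate}
\item[(a)] The set $L(G)$ is infinite. Any two disjoint open arcs of
$\partial\HH$ which meet $L(G)$ are joined by the axis of a hyperbolic
element of $G$.
\item[(b)] The region $R(G)$ is non-empty, convex and $G$-invariant. Its
boundary in $\HH$ is a union, possibly empty, of chords of $L(G)$.
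\item[(c)] If $R(G)/G$ has finite area, then $G$ is finitely generated, and
by the Gauss--Bonnet formula this area is a positive integer multiple of
$2\pi$.
\end{enumerate}
For cyclic $G$ we put $R(G)=\emptyset$. Clearly $G\subset G'$ implies
$R(G)\subset R(G')$.

\begin{lem}\label{disjoint}
If $C$ and $C'$ are disjoint non-empty connected open subsets of $\HH$,
then $R(\Gamma_C)$ and $R(\Gamma_{C'})$ are disjoint.
\end{lem}

\begin{proof}
We may assume that neither stabilizer is cyclic. Let $L,L'$ be their limit
sets and $R,R'$ their Nielsen regions.

Suppose that a chord of $L$ crosses a chord of $L'$ transversally. By (a),
there are hyperbolic elements $\gamma\in\Gamma_C$ and
$\gamma'\in\Gamma_{C'}$ whose axes cross. Join a point $x\in C$ to
$\gamma x$ by a path in $C$. The translates of this path by the powers of
$\gamma$ form a path in $C$ which runs from one fixed point of $\gamma$ to
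the other. Do the same with $\gamma'$ in $C'$. The endpoints of the two
paths alternate on the circle $\partial\HH$, so the paths meet in $\HH$.
This contradicts $C\cap C'=\emptyset$.

Hence every chord of $L'$ has all of $L$ on one of its two closed sides,
and so does not meet $R$. Likewise no chord of $L$ meets $R'$. By (b), the
connected set $R$ avoids the boundary of $R'$, so it is either disjoint
from $R'$ or contained in $R'$. The second case is impossible because $R$
contains a chord of $L$, namely a diagonal of an ideal quadrilateral with
vertices in $L$.
\end{proof}

\noindent\textbf{Definition.} The \emph{hull} of an open set $U\subset S$
is the open set
\[
K(U)=p\Big(\bigcup_C R(\Gamma_C)\Big),
\]
where $C$ runs over the components of $p^{-1}(U)$. It need not contain $U$.

\begin{prop}\label{hull}
Let $U$ and $V$ be open subsets of $S$.
\begin{enumerate}
\item If $U\subset V$, then $K(U)\subset K(V)$.
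\item If $U\cap V=\emptyset$, then $K(U)\cap K(V)=\emptyset$.
\item The area of $K(U)$ is an integer multiple of $2\pi$. It is positive
if $U$ has a non-cyclic component.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A component $C$ of $p^{-1}(U)$ lies in a unique component $C'$ of
$p^{-1}(V)$, and uniqueness gives $\Gamma_C\subset\Gamma_{C'}$.

(2) Since $\gamma R(\Gamma_C)=R(\Gamma_{\gamma C})$, the unions which
define $K(U)$ and $K(V)$ are $\Gamma$-invariant. They are disjoint by Lemma
\ref{disjoint}, and hence so are their projections.

(3) Let $C,C'$ be components of $p^{-1}(U)$ and let $\gamma\in\Gamma$. By
Lemma \ref{disjoint}, $\gamma R(\Gamma_C)$ can meet $R(\Gamma_{C'})$ only
if $\gamma C=C'$. Therefore $K(U)$ is the disjoint union of the surfaces
$R(\Gamma_C)/\Gamma_C$, where one $C$ is chosen above each non-cyclic
component of $U$. These surfaces embed in $S$, so they have finite area,
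and (c) applies.
\end{proof}

\section{The odd map associated with the hulls}

In this section we identify two subsets of $S$ which differ by a set of
area zero. For $1\leq k\leq N$, let $\mathcal P_k$ be the set of ordered
pairs $(A,B)$ of disjoint measurable subsets of $S$ such that
\[
\area(A)+\area(B)=2\pi k .
\]
Inclusion of pairs is understood componentwise. Two pairs in
$\mathcal P_k$, one of which is contained in the other, are equal. Since
$k\geq1$, the involution $(A,B)\mapsto(B,A)$ has no fixed point in
$\mathcal P_k$. We can therefore choose, arbitrarily but once and for all,
signs $\varepsilon(A,B)\in\{-1,1\}$ such that
\[
\varepsilon(B,A)=-\varepsilon(A,B).
\]

For a bounded continuous function $f:S\to\RR$ and $t>0$, put
\[
P_f(t)=\big(K(\{f>t\}),\,K(\{f<-t\})\big).
\]
By Proposition \ref{hull}, this pair either is $(\emptyset,\emptyset)$ or
belongs to one of $\mathcal P_1,\dots,\mathcal P_N$. It decreases as $t$
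increases, and it is $(\emptyset,\emptyset)$ for
$t\geq\Vert f\Vert_\infty$. Hence
\[
I_k(f)=\{t>0\ :\ P_f(t)\in\mathcal P_k\}
\]
is a bounded interval, possibly empty or reduced to a point, \emph{on which
$P_f$ is constant}. We denote its length by $|I_k(f)|$.

\medskip

\noindent\textbf{Definition.} We set
$\Phi_k(f)=\varepsilon(P)\,|I_k(f)|$, where $P$ is the value of $P_f$ on
$I_k(f)$, and $\Phi_k(f)=0$ if $I_k(f)$ is empty. We write
$\Phi=(\Phi_1,\dots,\Phi_N)$.

\begin{cla}\label{lip}
For all bounded continuous functions $f,h$ and all $k$,
\[
\Phi_k(-f)=-\Phi_k(f)\qquad\text{and}\qquad
|\Phi_k(f)-\Phi_k(h)|\leq4\,\Vert f-h\Vert_\infty .
\]
\end{cla}

\begin{proof}
Replacing $f$ by $-f$ exchanges the two entries of $P_f(t)$. This keeps
$I_k(f)$ and reverses the sign.

Let $\delta=\Vert f-h\Vert_\infty$. By symmetry we may assume that
$|I_k(h)|\leq|I_k(f)|$. If $|I_k(f)|\leq2\delta$, the inequality is clear.
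Otherwise, let $a<b$ be the endpoints of $I_k(f)$, and let $P$ be the value
of $P_f$ on this interval. For $t$ in the non-empty interval
$(a+\delta,b-\delta)$ we have
\[
\{\pm f>t+\delta\}\subset\{\pm h>t\}\subset\{\pm f>t-\delta\},
\]
and so
\[
P=P_f(t+\delta)\subset P_h(t)\subset P_f(t-\delta)=P .
\]
Thus $I_k(h)$ contains $(a+\delta,b-\delta)$, and the value of $P_h$ on
$I_k(h)$ is also $P$. The two signs therefore agree, and the two lengths
differ by at most $2\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{top}]
Take linearly independent functions $f_0,\dots,f_N$ in the given space.
Dividing them all by $1+\sum|f_j|$ does not change the nodal domains of
their linear combinations, so we may assume that they are bounded. The
Borsuk--Ulam theorem states that every continuous odd map from the unit
sphere of $\RR^{N+1}$ to $\RR^N$ has a zero \cite[Theorem 2.1.1]{M}. By
Claim \ref{lip} it applies to $(x_0,\dots,x_N)\mapsto\Phi(\sum x_jf_j)$. We
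obtain a non-zero linear combination $f$ with $\Phi(f)=0$.

Suppose that $f$ has a non-cyclic nodal domain. This domain contains two
loops with a common base point whose classes in $\pi_1(S)$ do not commute.
Let $t_0>0$ be the minimum of $|f|$ on these loops. For $0<t<t_0$, they lie
in one component of $\{f>t\}$ or of $\{f<-t\}$, which is then not cyclic.
By Proposition \ref{hull}(3), the intervals $I_1(f),\dots,I_N(f)$ cover
$(0,t_0)$. Hence $\sum_k|\Phi_k(f)|\geq t_0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{closed}}

We return to the given complete metric on $S$. From now on, gradients and
integrals refer to this metric and to its lifts; the group $\Gamma$ still
acts by isometries on $\tilde S=\HH$. Put $\lambda=\lambda_0(\tilde S)$
and, for an open subset $X$ of $S$ or of a cover of $S$,
\[
Q_X(u)=\int_X\big(\Vert\nabla u\Vert^2-\lambda u^2\big).
\]
By the definition of $\lambda$ and by smoothing, $Q_{\tilde S}(u)\geq0$ for
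every Lipschitz function $u$ with compact support. We write $H^1$ for the
space of $L^2$ functions with gradient in $L^2$. Recall that $C_c^\infty$
is dense in $H^1$ on a complete manifold, and that the gradient of a
locally Lipschitz function vanishes almost everywhere on its zero set. The
following lemma does not require $S$ to be closed.

\begin{lem}\label{rayleigh}
If $f\in H^1(S)$ is smooth and $D$ is a cyclic nodal domain of $f$, then
$Q_D(f)>0$.
\end{lem}

\begin{proof}
Let $C$ be a component of $p^{-1}(D)$, let $\gamma$ generate $\Gamma_C$,
and let $\hat S=\tilde S/\Gamma_C$. This is a complete surface which covers
$S$.

We first show that $Q_{\hat S}\geq0$ on $H^1(\hat S)$. It suffices to
consider $\phi\in C_c^\infty(\hat S)$, and we may assume that
$\gamma\neq1$. In a suitable coordinate on the upper half-plane, $\gamma$
is $z\mapsto z+c$ or $z\mapsto e^cz$ with $c\neq0$ real. The function
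$\theta=c^{-1}\Re z$, respectively $\theta=c^{-1}\log|z|$, satisfies
$\theta\circ\gamma=\theta+1$. Thus each set $F_j=\{j\leq\theta<j+1\}$ is a
fundamental domain for $\Gamma_C$. For an integer $m\geq1$, let
$\rho_m:\RR\to\RR$ be equal to $1$ on $[0,m]$, to $0$ outside $(-1,m+1)$,
and affine on $[-1,0]$ and on $[m,m+1]$. If $\tilde\phi$ is the lift of
$\phi$, then $(\rho_m\circ\theta)\tilde\phi$ is Lipschitz with compact
support, so
\[
0\leq Q_{\tilde S}\big((\rho_m\circ\theta)\tilde\phi\big)
=m\,Q_{\hat S}(\phi)+r .
\]
Here $r$ is the contribution of $F_{-1}$ and $F_m$, which does not depend
on $m$ because $\gamma$ is an isometry preserving $\tilde\phi$. Letting
$m\to\infty$ gives $Q_{\hat S}(\phi)\geq0$.

Next, $\hat D=C/\Gamma_C$ is a nodal domain of the lift $\hat f$ of $f$ to
$\hat S$, and it projects bijectively and isometrically onto $D$. We have
$\hat D\neq\hat S$, since otherwise the covering $\hat S\to S$ would be
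injective and $\Gamma$ would be cyclic. Let $u$ be equal to $|\hat f|$ on
$\hat D$ and to $0$ elsewhere. As $\hat f$ vanishes on the boundary of
$\hat D$, the function $u$ is locally Lipschitz. It follows that
$u\in H^1(\hat S)$ and
\[
Q_D(f)=Q_{\hat S}(u)\geq0 .
\]
If equality holds, then $u$ minimizes $Q_{\hat S}$. It is then a weak
solution of $\Delta u+\lambda u=0$, hence a smooth one. In particular $u$
is non-negative and superharmonic on the connected surface $\hat S$. Since
it vanishes somewhere, it vanishes identically by the strong maximum
principle. But $u>0$ on $\hat D$, a contradiction.
\end{proof}

Now let $S$ be closed, and suppose that $\dim\mathcal E>N=2g-2$.
Proposition \ref{top} provides a non-zero $f\in\mathcal E$ whose nodal
domains $D$ are all cyclic. Write $f=\sum_j x_j\phi_j$, where the $\phi_j$
are orthonormal eigenfunctions with eigenvalues $\mu_j\leq\lambda$. Since
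$\nabla f=0$ almost everywhere on $\{f=0\}$, Lemma \ref{rayleigh} gives
\begin{equation}\label{final}
0\geq\sum_j(\mu_j-\lambda)\,x_j^2=Q_S(f)=\sum_D Q_D(f)>0 .
\end{equation}
This contradiction shows that at most $2g-2$ eigenvalues are
$\leq\lambda$. As their numbering starts at $0$, we have
$\lambda_{2g-2}>\lambda_0(\tilde S)$.\qed

\section{Proof of Theorem \ref{cusped}}

Proposition \ref{top} and Lemma \ref{rayleigh} were proved for every type
$(g,n)$, and here $\lambda=\frac14$. The eigenfunctions of the Friedrichs
extension of $-\Delta$ are smooth. By the definition of this extension,
they lie in $H^1(S)$ and satisfy
$\int_S\langle\nabla\phi_i,\nabla\phi_j\rangle=\mu_i\int_S\phi_i\phi_j$. If
$\dim\mathcal E>N=2g-2+n$, we therefore reach the same contradiction
\eqref{final}. Nothing needs to be known about nodal sets in the cusps.\qed

\section{Conclusion}

The number $N$ enters the proof only through Proposition \ref{top}, which
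involves no differential equation. That statement is already optimal.

\begin{remark}
There is an $N$-dimensional space of continuous functions on $S$ in which
no non-zero function has a cyclic nodal domain.
\end{remark}

Indeed, cut $S$ into $N$ open pairs of pants, and for each of them take a
continuous function which is positive on it and zero elsewhere. Every nodal
domain of a linear combination is one of the pairs of pants. This is the
topological counterpart of the examples of \cite{Bu}.

The articles \cite{BMM1, BMM2} go beyond \cite{OR} in directions that we
have not pursued. They allow non-orientable surfaces and surfaces with
boundary, and they replace $\lambda_0(\tilde S)$ by the infimum of the
bottoms of the Dirichlet spectra of embedded discs, annuli and M\"obius
bands. Nor does our argument address the conjecture made in \cite{OR} that
the number of cuspidal eigenvalues $\leq\frac14$ has a bound independent of
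$n$: every cusp contributes $2\pi$ to the area of $S$, and hence one
coordinate to $\Phi$.

\begin{thebibliography}{BMM4}

\bibitem[BMM1]{BMM1} W. Ballmann, H. Matthiesen, S. Mondal,
{\em Small eigenvalues of closed surfaces},
J. Differential Geom. 103 (2016), 1--13.

\bibitem[BMM2]{BMM2} W. Ballmann, H. Matthiesen, S. Mondal,
{\em Small eigenvalues of surfaces of finite type},
Compos. Math. 153 (2017), 1747--1768.

\bibitem[BMM3]{BMM3} W. Ballmann, H. Matthiesen, S. Mondal,
{\em On the analytic systole of Riemannian surfaces of finite type},
Geom. Funct. Anal. 27 (2017), 1070--1105.

\bibitem[BMM4]{BMM4} W. Ballmann, H. Matthiesen, S. Mondal,
{\em Small eigenvalues of surfaces -- old and new},
arXiv:1710.00021 (2017).

\bibitem[BMP]{BMP} W. Ballmann, S. Mondal, P. Polymerakis,
{\em Small eigenvalues of pseudo-Laplacians},
arXiv:2512.19248 (2025).

\bibitem[Be]{Be} A. F. Beardon,
{\em The geometry of discrete groups},
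Graduate Texts in Mathematics 91, Springer, New York (1983).

\bibitem[Br]{Br} R. Brooks,
{\em The bottom of the spectrum of a Riemannian covering},
J. Reine Angew. Math. 357 (1985), 101--114.

\bibitem[Bu]{Bu} P. Buser,
{\em Riemannsche Fl\"achen mit Eigenwerten in $(0,1/4)$},
Comment. Math. Helv. 52 (1977), 25--34.

\bibitem[CEH]{CEH} D. Cohen-Steiner, H. Edelsbrunner, J. Harer,
{\em Stability of persistence diagrams},
Discrete Comput. Geom. 37 (2007), 103--120.

\bibitem[M]{M} J. Matou\v{s}ek,
{\em Using the Borsuk--Ulam theorem},
Universitext, Springer, Berlin (2003).

\bibitem[O]{O} J.-P. Otal,
{\em Three topological properties of small eigenfunctions on hyperbolic
surfaces}, in Geometry and Dynamics of Groups and Spaces, Progress in
Mathematics 265, Birkh\"auser (2008).

\bibitem[OR]{OR} J.-P. Otal, E. Rosas,
{\em Pour toute surface hyperbolique de genre $g$, $\lambda_{2g-2}>1/4$},
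Duke Math. J. 150 (2009), 101--115.

\bibitem[Sc]{Sc} P. Schmutz,
{\em Small eigenvalues on Riemann surfaces of genus $2$},
Invent. Math. 106 (1991), 121--138.

\bibitem[Se]{Se} B. S\'evennec,
{\em Multiplicity of the second Schr\"odinger eigenvalue on closed
surfaces}, Math. Ann. 324 (2002), 195--211.

\bibitem[Z]{Z} F. Zapolsky,
{\em Isotopy-invariant topological measures on closed orientable surfaces
of higher genus}, arXiv:0903.2659 (2009).

\end{thebibliography}
\end{document}
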